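# Neutrality of Tannakian Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a perfect field of virtual cohomological dimension at most one, the Hasse principle for the existence of fibre functors holds for all Tannakian categories if and only if the space of orderings is extremally disconnected. We also decide, for all local fields and all finitely generated fields, whether neutrality can be tested on finitely generated subcategories.

**Contents**

Introduction
1. Preliminaries
2. Fields with few extensions
3. Fields of virtual cohomological dimension one
4. Finitely generated fields and local fields

References

## Introduction

A Tannakian category over a field $k$ is *neutral* if it has a fibre functor with values in $k$-vector spaces. For a finitely generated category, neutrality is a question in the Galois cohomology of algebraic groups, and much is known about it. Many natural categories, such as those of motives or differential modules over an uncountable field, are not even countably generated. Call a Tannakian category *finitely neutral* if all its finitely generated Tannakian subcategories are neutral. We ask which fields have the following property.

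> **(N)** Every finitely neutral Tannakian category over $k$ is neutral.

Deligne (2011) proved (N) for algebraically closed fields. There, every fibre functor on a subcategory extends across one more generator. Over other fields, a careless choice at one stage can obstruct a later one.

The question matters for Hasse principles. Let $k$ be perfect with $\operatorname{vcd}(k)\le1$, for example $k=\mathbb R(t)$. Flicker, Scheiderer, and Sujatha (1998) showed that a finitely generated Tannakian category over $k$ is neutral if it has a fibre functor over every real closure of $k$. Scheiderer (1996) had proved the corresponding statement for torsors under connected linear groups. Milne (2003, end of §3) pointed out, in connection with Flicker 2001, that results of this kind were not known to pass to uncountable inverse limits. Our main theorem says exactly when the principle for neutrality does.

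**Theorem A.** *Let $k$ be a perfect field with $\operatorname{vcd}(k)\le1$. The following are equivalent:*

(a) *the space of orderings of $k$ is extremally disconnected;*

(b) *$k$ has property (N);*

(c) *every Tannakian category over $k$ that has a fibre functor over each real closure of $k$ is neutral.*

*When they fail, there is a counterexample to (b) and (c) whose band is a protorus.*

Thus the principle fails over $\mathbb R(t)$. For a countable $k$ as in the theorem, it holds if and only if $k$ has finitely many orderings.

For the fields of arithmetic, the answer is as follows.

**Theorem B.** *A finitely generated field has property (N) if and only if it is finite. A local field has property (N) if and only if it has characteristic zero. Over each of the remaining finitely generated or local fields, there is a nonneutral Tannakian category all of whose countably generated subcategories are neutral.*

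In §1, we reduce (N) to a statement about one algebraic quotient at a time, and we attach a gerbe to any system of linear congruences in a cohomology group. In §2, we treat fields of type (F). We also show that, over a real closed field, $H^1(k,G)$ is the inverse limit of the cohomology sets of the algebraic quotients of $G$, for every affine group scheme $G$. Theorem A is proved in §3 and Theorem B in §4. We do not obtain a field-theoretic criterion for (N) over an arbitrary field.

### Notations and conventions

Tannakian categories are essentially small. A Tannakian subcategory is strictly full and closed under subquotients, finite sums, tensor products, and duals. Gerbes, torsors, and cohomology are taken for the fpqc topology. An algebraic group is an affine group scheme of finite type, not necessarily smooth. A surjection of affine group schemes is a faithfully flat homomorphism. For a gerbe $\mathcal G$, the set of isomorphism classes in $\mathcal G(k)$ is denoted $|\mathcal G(k)|$.

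The condition $\operatorname{vcd}(k)\le1$ means that $k(\sqrt{-1})$ has cohomological dimension at most one. The orderings of $k$ form a profinite space $\Omega_k$, whose topology is generated by the sets $\{a<0\}$, $a\in k^\times$. The real closure at $\xi\in\Omega_k$ is $k_\xi$. A compact Hausdorff space is *extremally disconnected* if the closure of each open set is open; the empty space is allowed.

## 1. Preliminaries

### Quotients of gerbes

**1.1.** The fibre functors on a Tannakian category $\mathsf T$ form an affine gerbe $\mathcal G$. The category $\mathsf T$ is recovered as the category of representations of $\mathcal G$, and every affine gerbe arises in this way (Deligne 1990, 1.12). Thus $\mathsf T$ is neutral if and only if $\mathcal G(k)\ne\emptyset$.

A *normal subgroup* $N$ of $\mathcal G$ is a family of closed normal subgroup schemes $N_x\subset\operatorname{Aut}(x)$, compatible with isomorphisms and base change. The quotient $\mathcal G/N$ is the gerbe of the subcategory of objects on which $N$ acts trivially. We call $N$ *cofinite* if $\mathcal G/N$ is *algebraic*, i.e., has automorphism groups of finite type. This means that the subcategory is finitely generated. The cofinite subgroups form a filtered family with trivial intersection, and $\mathsf T$ is finitely neutral if and only if $(\mathcal G/M)(k)\neq\emptyset$ for all cofinite $M$.

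**Lemma 1.2.** *Let $N$ and $M$ be normal subgroups of $\mathcal G$, with $M$ cofinite.*

(a) *The morphism*
$$\mathcal G/(N\cap M)\longrightarrow \mathcal G/N\times_{\mathcal G/NM}\mathcal G/M$$
*is an equivalence.*

(b) *If $N$ is the intersection of a filtered family $(N_i)$, then $NM=N_iM$ for some $i$. In particular, if $M\supset N$, then $M\supset N_i$ for some $i$.*

(c) *For $x\in(\mathcal G/N)(k)$, the fibre $\mathcal G_x$ of $\mathcal G\to\mathcal G/N$ is an affine gerbe. As $M$ varies, the $N\cap M$ are cofinal among its cofinite subgroups.*

*Proof.* We may check these statements after extending the field, and so we may suppose that $\mathcal G=BG$.

(a) The target is a gerbe because $G/M\to G/NM$ is surjective. Its group is $G/N\times_{G/NM}G/M$, which equals $G/(N\cap M)$.

(b) Because $G/M$ is noetherian, the images of the $N_i$ in it are eventually equal to a fixed subgroup $H$. The maps $\mathcal O(H)\to\mathcal O(N_i)$ are injective, and so therefore is $\mathcal O(H)\to\varinjlim\mathcal O(N_i)=\mathcal O(N)$. Hence $N$ also has image $H$.

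(c) The fibre is a gerbe with group $N$. Apply (b) in it to the family $(N\cap M)_M$, whose intersection is trivial. ∎

By (b), the subcategory attached to $\bigcap N_i$ is the union of those attached to the $N_i$.

**1.3.** The same statements hold for a torsor $P$ under an affine group scheme $G$, with quotients $P/N$. The fibre over a point of $(P/N)(k)$ is then an $N$-torsor. We call $P$ *finitely trivial* if $(P/M)(k)\ne\emptyset$ for all cofinite $M$.

### Lifting points

By a *partial point* of $\mathcal G$ we mean a pair $(N,x)$ with $x\in(\mathcal G/N)(k)$.

**Lemma 1.4.** *Suppose that certain isomorphism classes of partial points are called good, and that:*

(i) *the point of the trivial quotient $\operatorname{Spec}k$ is good;*

(ii) *if $(N,x)$ is good and $M$ is cofinite, then $x$ lifts to a good $(N\cap M,y)$;*

(iii) *if $N$ is the intersection of a chain $(N_i)$, and the images of $x\in(\mathcal G/N)(k)$ in all the $\mathcal G/N_i$ are good, then $(N,x)$ is good.*

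*Then there is a good partial point with $N=1$. The same is true for torsors.*

*Proof.* Well-order the cofinite subgroups as $(M_\alpha)_{\alpha<\kappa}$, and put $N_\alpha=\bigcap_{\beta<\alpha}M_\beta$. Let $\mathsf T_\alpha$ be the corresponding subcategory. We construct good fibre functors $x_\alpha$ on the $\mathsf T_\alpha$, each extending the earlier ones.

Use (i) to begin and (ii) at successor ordinals. By transport of structure, a functor whose restriction is isomorphic to $x_\alpha$ can be replaced with one whose restriction equals $x_\alpha$. At a limit ordinal $\lambda$, we have $\mathsf T_\lambda=\bigcup_{\alpha<\lambda}\mathsf T_\alpha$, and the union of the $x_\alpha$ is good by (iii). Finally, $N_\kappa=1$.

For torsors, use $P/N_\lambda=\varprojlim P/N_\alpha$ at the limit ordinals. ∎

**Definition 1.5.** A partial point $(N,x)$ is *finitely liftable* if $x$ lifts to a $k$-point of $\mathcal G/(N\cap M)$ for every cofinite $M$. We make the same definition for torsors.

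**Proposition 1.6.** *Suppose that, for every finitely neutral affine gerbe $\mathcal G$ over $k$ and every cofinite $M$, some point of $(\mathcal G/M)(k)$ is finitely liftable. Then $k$ has property (N).*

*Under the corresponding hypothesis on finitely trivial torsors, every finitely trivial torsor over $k$ is trivial.*

*Proof.* Let $\mathcal G$ be finitely neutral. We apply (1.4), taking the good points to be the finitely liftable ones. Condition (i) is the assumption on $\mathcal G$.

If $(N,x)$ is good, then $\mathcal G_x$ is finitely neutral by (1.2c). The hypothesis, applied to $\mathcal G_x$ and $N\cap M$, gives (ii).

For (iii), let $M$ be cofinite. By (1.2a), $x$ lifts to $\mathcal G/(N\cap M)$ if and only if its image in $\mathcal G/NM$ lifts to $\mathcal G/M$. By (1.2b), $NM=N_iM$ for some $i$. The lift therefore exists, because the image of $x$ in $\mathcal G/N_i$ is good.

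The proof for torsors is identical. ∎

**Notes.** The use of (1.2) in a transfinite induction is Deligne's method (Deligne 2011; see also Coulembier 2020 and Wibmer 2022). What is added here is the condition (1.5), which passes through limit ordinals and allows obstructed lifting problems to be handled.

### Gerbes defined by congruences

**1.7.** Let $A$ be a commutative algebraic group over $k$. A *system of congruences* $\Sigma$ consists of a set $J$ of unknowns and a family of triples $(L_i,u_i,Q_i)_{i\in I}$. Here $L_i$ is a finite $\mathbb Z$-linear combination of the unknowns, $u_i\colon A_i\to A$ is a surjection of commutative algebraic groups, and $Q_i$ is an $A$-torsor over $k$.

A *solution* over a field $k'\supset k$ is an element $a\in H^1(k',A)^J$ such that
$$L_i(a)\equiv[Q_i]\pmod{u_iH^1(k',A_i)}\qquad\text{for all }i\in I.$$
A subsystem consists of some of the congruences, together with a set of unknowns containing those that occur in them.

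**Lemma 1.8.** *There is a Tannakian category $\mathsf T_\Sigma$ with band*
$$G_\Sigma=\Big\{(g,(h_i))\in A^J\times\prod_iA_i\ \Big|\ u_i(h_i)=L_i(g)\text{ for all }i\Big\}$$
*that has a fibre functor over $k'$ if and only if $\Sigma$ has a solution over $k'$. Each subsystem $\Sigma'$ defines a Tannakian subcategory $\mathsf T_{\Sigma'}$, and each object lies in $\mathsf T_{\Sigma'}$ for some finite $\Sigma'$.*

*Proof.* Let $\mathcal G_\Sigma$ be the stack classifying the following data: a family $P=(P_j)_{j\in J}$ of $A$-torsors, and, for each $i$, a lifting of the $A$-torsor $L_i(P)-Q_i$ to an $A_i$-torsor. It has a point over $k'$ exactly when $\Sigma$ has a solution there. In particular, it has one over an algebraic closure of $k$.

If $\Sigma$ is finite, any two objects are locally isomorphic, because the $u_i$ are surjective. In general, the scheme of isomorphisms between two objects is the inverse limit of the corresponding torsors for the finite subsystems, and so it is affine and faithfully flat over the base. Thus $\mathcal G_\Sigma$ is an affine gerbe with band $G_\Sigma$. Let $\mathsf T_\Sigma$ be its category of representations.

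The maps $G_\Sigma\to G_{\Sigma'}$ are surjective, and $G_\Sigma$ is the limit of the $G_{\Sigma'}$ with $\Sigma'$ finite. The last assertions now follow from (1.2b). ∎

## 2. Fields with few extensions

### Existence of fibre functors

A field is of *type (F)* if it is perfect and has only finitely many extensions of each degree in an algebraic closure. Finite fields, real closed fields, and local fields of characteristic zero are examples. Over such a field, $H^1(k,H)$ is finite for every algebraic group $H$ (Serre 1997, III 4.3). Smoothness is not needed, because $H^1(k,H)=H^1(k,H_{\mathrm{red}})$ when $k$ is perfect. Hence $|\mathcal H(k)|$ is finite for every algebraic gerbe $\mathcal H$.

**Theorem 2.1.** *Let $k$ be of type (F). For every affine gerbe $\mathcal G$ over $k$, the map*
$$|\mathcal G(k)|\longrightarrow\varprojlim_{M\text{ cofinite}}|(\mathcal G/M)(k)|\tag{1}$$
*is surjective.*

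*Proof.* Let $(c_M)$ be an element of the limit. Call $(N,x)$ good if, for every cofinite $M\supset N$, the image of $x$ in $\mathcal G/M$ has class $c_M$. Condition (i) of (1.4) is clear, and (iii) follows from (1.2b).

For (ii), let $(N,x)$ be good and let $M$ be cofinite. The fibre of $\mathcal G/(N\cap M)\to\mathcal G/N$ over $x$ is an algebraic gerbe, and so the set $S$ of isomorphism classes of its $k$-points is finite. For a cofinite $M'\supset N\cap M$, let $S(M')\subset S$ consist of the points whose image in $\mathcal G/M'$ has class $c_{M'}$.

We claim that $S(M')$ is nonempty. Put $M''=M\cap M'$, so that $N\cap M''=N\cap M$. Because $x$ is good, $x$ and $c_{M''}$ have isomorphic images in $\mathcal G/NM''$. By (1.2a), they come from a common point of $\mathcal G/(N\cap M)$, and this point lies in $S(M')$.

The $S(M')$ thus form a filtered family of nonempty finite sets. Any element of their intersection is a good lift of $x$. ∎

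**Corollary 2.2.** *Every field of type (F) has property (N).*

*Proof.* If $\mathcal G$ is finitely neutral, the target of (1) is a filtered inverse limit of nonempty finite sets. ∎

**Remark 2.3.** An algebraic gerbe is a nonempty smooth algebraic stack, even when its band is not smooth. It therefore has a point over a separably closed field. Applying this to the fibres of $\mathcal G/M'\to\mathcal G/M$, we see from (1.6) that every Tannakian category over a separably closed field is neutral. This needs nothing beyond Deligne's argument.

### Real closed fields

**Theorem 2.4.** *If $k$ is real closed, then (1) is bijective. In particular,*
$$H^1(k,G)\cong\varprojlim_{M\text{ cofinite}} H^1(k,G/M)$$
*for every affine group scheme $G$ over $k$.*

*Proof.* If $x$ and $y$ have the same image under (1), then $P=\operatorname{Isom}(x,y)$ is a finitely trivial torsor under $G=\operatorname{Aut}(x)$. It therefore suffices to check the hypothesis of (1.6) for an arbitrary finitely trivial torsor $P$.

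Let $M'\subset M$ be cofinite. The homomorphism $G/M'\to G/M$ is smooth. Its image on $k$-points is consequently an open semialgebraic subgroup, which is then also closed. The image of $(P/M')(k)$ in $(P/M)(k)$ is a coset of this subgroup, and so it is a nonempty union of semialgebraically connected components.

There are only finitely many components. As $M'$ varies, these images therefore have a common point, which is finitely liftable. ∎

**Remark 2.5.** The map (1) need not be injective when $k$ has a discrete valuation. Let $G$ be the split protorus with character group $\mathbb Q$. All its torsors are finitely trivial, but $H^1(k,G)=\operatorname{Ext}(\mathbb Q,k^\times)$ has $\operatorname{Ext}(\mathbb Q,\mathbb Z)\neq0$ as a direct summand. By (2.4), these torsors become trivial over every real closure. Thus Scheiderer's Hasse principle for torsors does not extend to connected affine group schemes over $\mathbb R(t)$.

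**Notes.** When $\mathcal G=BG$ and $G$ is a countable limit of algebraic groups, (1) is surjective over any field, and its fibres are $\varprojlim^1$ sets (Milne 2003, 1.12). Remark 2.5 is an instance of that description. For torsors under arbitrary affine group schemes over an algebraically closed field, see Deligne 2011 and Wibmer 2022.

## 3. Fields of virtual cohomological dimension one

Throughout this section, $k$ is perfect, $\operatorname{vcd}(k)\le1$, and $\Omega=\Omega_k$.

### Algebraic gerbes

**3.1.** For an algebraic gerbe $\mathcal H$ over $k$, let
$$E(\mathcal H)=\coprod_{\xi\in\Omega}|\mathcal H(k_\xi)|.$$
A point of $\mathcal H$ over a finite extension $K$ of $k$ defines a map $\Omega_K\to E(\mathcal H)$. We give $E(\mathcal H)$ the finest topology for which all these maps are continuous. A morphism of gerbes then induces a continuous map over $\Omega$. For $\mathcal H=BH$, this is the étalé space of Scheiderer's sheaf $\mathcal H^1(H)$.

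We use the following known results.

(a) If $\mathcal H(k_\xi)\ne\emptyset$ for all $\xi\in\Omega$, then $\mathcal H(k)\ne\emptyset$ (Flicker, Scheiderer, and Sujatha 1998). When $\Omega$ is empty, this is Grothendieck's theorem (Springer 1966).

(b) If $\mathcal H$ is neutral, then $E(\mathcal H)\to\Omega$ is a finite covering, and each continuous section is induced by a point of $\mathcal H(k)$ (Scheiderer 1996). The band need not be connected.

(c) A continuous surjection from a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous section (Gleason 1958).

The references state (a) and (b) for smooth bands. Over a perfect field, a rational point of $\mathcal H$ is a Galois descent datum on a geometric point. Such data involve only the reduced automorphism group, and so the general case follows.

Taking $\mathcal H=B\mu_2$ in (b), we see that every open and closed subset of $\Omega$ has the form $\{b<0\}$ for some $b\in k^\times$.

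### Proof of Theorem A

**Proposition 3.2.** *If $\Omega$ is extremally disconnected, then $k$ has property (N).*

*Proof.* We verify the hypothesis of (1.6). Let $\mathcal G$ be finitely neutral, and let $M$ be cofinite. For a cofinite $M'\subset M$, put
$$Z(M')=\operatorname{Im}\big(E(\mathcal G/M')\to E(\mathcal G/M)\big).$$
By (3.1b), both spaces are compact Hausdorff, and so $Z(M')$ is closed. It meets every fibre over $\Omega$, because $\mathcal G/M'$ is neutral. The fibres are finite and the $Z(M')$ form a filtered family. Hence the closed set $Z=\bigcap_{M'}Z(M')$ maps onto $\Omega$.

By (3.1c), there is a continuous section $s\colon\Omega\to Z$. By (3.1b), it is induced by some $x\in(\mathcal G/M)(k)$.

For any cofinite $M'\subset M$, the fibre of $\mathcal G/M'\to\mathcal G/M$ over $x$ is an algebraic gerbe. It has a point over each $k_\xi$, because $s(\xi)\in Z(M')$. By (3.1a), it has a point over $k$. Thus $x$ is finitely liftable. ∎

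**Proposition 3.3.** *If $\Omega$ is not extremally disconnected, then there is a nonneutral Tannakian category over $k$, banded by a protorus, that has a fibre functor over every $k_\xi$.*

*Proof.* Choose an open set $U\subset\Omega$ whose closure is not open, and put $U'=\Omega\smallsetminus\overline U$. No open and closed set contains $U$ and is disjoint from $U'$, for such a set would equal $\overline U$.

As $\Omega$ is nonempty, $k$ has characteristic zero. Let $A$ be the torus $x^2+y^2=1$. Then
$$H^1(k,A)=k^\times/\operatorname{Nm}\big(k(\sqrt{-1})^\times\big),\qquad H^1(k_\xi,A)=\{\pm1\},$$
and the restriction map sends $a$ to its sign at $\xi$.

Let $C$ be a nonempty open and closed set contained in $U$ or in $U'$. Choose $b_C\in k^\times$ with $C=\{b_C<0\}$, and put $K_C=k[X]/(X^2-b_C)$. Let
$$u_C\colon A_C=\operatorname{Res}_{K_C/k}A\longrightarrow A$$
be the norm map. It is surjective, and its kernel is a torus. There are two cases over $k_\xi$.

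- If $\xi\in C$, then $K_C\otimes k_\xi$ is algebraically closed, and so $H^1(k_\xi,A_C)$ is trivial.
- If $\xi\notin C$, then $u_C$ has a homomorphic section, and so it is surjective on $H^1$.

Put $\varepsilon_C=-1$ for $C\subset U$ and $\varepsilon_C=1$ for $C\subset U'$. Consider the system $\Sigma$ in one unknown
$$a\equiv\varepsilon_C\pmod{u_CH^1(-,A_C)}\qquad\text{for all }C.$$
Over $k_\xi$, the congruence indexed by $C$ says that $a=\varepsilon_C$ if $\xi\in C$, and it is vacuous otherwise. Hence $\Sigma$ has a solution over $k_\xi$: take $a=-1$ if $\xi\in U$, and $a=1$ if not.

A solution over $k$ would be represented by an $a\in k^\times$ that is negative on $U$ and positive on $U'$. The set $\{a<0\}$ is open and closed, and so this is impossible.

By (1.8), $\mathsf T_\Sigma$ has the required fibre functors and is not neutral. The band of each finite subsystem is an extension of $A$ by a product of tori, and so $G_\Sigma$ is a protorus. ∎

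*Proof of Theorem A.* The implication (a)⇒(b) is (3.2). A category with a fibre functor over every $k_\xi$ is finitely neutral by (3.1a). This gives (b)⇒(c), and it shows that the category in (3.3) is a counterexample to (b) as well as to (c). The implication (c)⇒(a) is (3.3). ∎

**Corollary 3.4.** *If $k$ is countable, the conditions of Theorem A hold if and only if $k$ has finitely many orderings.*

*Proof.* The space $\Omega$ is then metrizable, and an extremally disconnected compact metrizable space is finite. ∎

**Corollary 3.5.** *Every Tannakian category over $\mathbb Q$ has a fibre functor over $\mathbb Q^{\mathrm{ab}}$.*

*Proof.* The field $\mathbb Q^{\mathrm{ab}}$ has cohomological dimension one and no orderings. Apply Theorem A to the base change of the gerbe. ∎

**Example 3.6.** Over $\mathbb R(t)$, countably many congruences suffice. Take
$$b_n=(t-n)(t-n-1),\qquad \varepsilon_n=(-1)^n\qquad(n\ge0).$$
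The sets $\{b_n<0\}$ are disjoint, and so the system has a solution over every real closure. A solution over $\mathbb R(t)$ would be a rational function that changes sign infinitely often. The Hasse principle therefore fails already for a countably generated category.

## 4. Finitely generated fields and local fields

### Two constructions

**Proposition 4.1.** *Let $A$ be a commutative algebraic group over a field $k$ such that $V=H^1(k,A)$ is countable. Suppose that there are surjections $u_n\colon A_n\to A$ of commutative algebraic groups for which the subgroups $V_n=u_nH^1(k,A_n)$ form a strictly decreasing sequence. Then there exist over $k$:*

(a) *a countably generated Tannakian category that is finitely neutral but not neutral;*

(b) *a nonneutral Tannakian category all of whose countably generated Tannakian subcategories are neutral.*

*Proof.* Choose $e_m\in V_m\smallsetminus V_{m+1}$ for each $m\in\mathbb N$.

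(a) For $S\subset\mathbb N$, consider the system in one unknown
$$a\equiv\sum_{m\in S,\ m<n}e_m\pmod{V_n}\qquad(n\in\mathbb N).$$
Each finite subsystem is solved by a partial sum. The systems attached to distinct sets have no common solution: if $m$ is the least element of their symmetric difference, a common solution would give $e_m\in V_{m+1}$. Since $V$ is countable, the system has no solution for some $S$. Now apply (1.8).

(b) Number the nodes of the infinite rooted binary tree by $\mathbb N$, so that each node precedes its descendants. For an infinite branch $z$, let $L_z$ be the set of nodes at which $z$ turns left, and $R_z$ the set at which it turns right. Take an unknown $x_m$ for each node and two unknowns $a_z,b_z$ for each branch. Impose, for all $z$ and $n$, the congruences
$$a_z\equiv\sum_{m\in L_z,\ m<n}(x_m-e_m),\qquad b_z\equiv\sum_{m\in R_z,\ m<n}x_m\pmod{V_n}.\tag{2}$$

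Suppose that (2) has a solution. There are uncountably many branches, and so $(a_z,b_z)=(a_{z'},b_{z'})$ for some $z\ne z'$. Let $m$ be their last common node, with $m\in L_z\cap R_{z'}$ say. The nodes numbered less than $m$ on either branch are the ancestors of $m$, and at these the two branches turn the same way. Taking $n=m+1$ and subtracting the congruences for $z$ and $z'$, we find that
$$x_m-e_m\in V_{m+1},\qquad x_m\in V_{m+1}.$$
This contradicts the choice of $e_m$.

On the other hand, let $z_1,z_2,\ldots$ be countably many distinct branches. If a node $m$ lies on one of them, let $z_j$ be the first that contains it. Put $x_m=e_m$ if $m\in L_{z_j}$, and $x_m=0$ if $m\in R_{z_j}$. Put $x_m=0$ at all remaining nodes.

Only finitely many nodes of $z_j$ lie on earlier branches. Hence the sums
$$a_{z_j}=\sum_{m\in L_{z_j}}(x_m-e_m),\qquad b_{z_j}=\sum_{m\in R_{z_j}}x_m$$
have only finitely many nonzero terms. The terms with $m\ge n$ lie in $V_n$, and so (2) holds for these branches. Thus every countable subsystem has a solution.

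By (1.8), each countably generated subcategory of the category attached to (2) is contained in the category of a countable subsystem, and is therefore neutral. ∎

**Notes.** The counting in (a) is the usual proof that a tower of countable groups failing the Mittag-Leffler condition has uncountable $\varprojlim^1$ (Gray 1966; Milne 2003, 1.2). The sets $L_z,R_z$ in (b) form the standard Luzin gap of set theory.

### Proof of Theorem B

**Lemma 4.2.** *The hypotheses of (4.1) hold with $A=\mu_2$ when $k$ is infinite and finitely generated.*

*Proof.* The group $V=k^\times/k^{\times2}$ is countable. For a finite separable extension $K/k$, the norm $\operatorname{Res}_{K/k}\mu_2\to\mu_2$ is surjective, and its image on $H^1$ is
$$V(K)=\operatorname{Nm}(K^\times)k^{\times2}/k^{\times2}.$$
It suffices to find, for each $K$, a finite separable $K'\supset K$ with $V(K')\ne V(K)$.

Write $k$ as a finite separable extension of the fraction field $F$ of a ring $R$, where $R=\mathbb Z$ or $R=F_0[t]$ with $F_0$ finitely generated. Let $f\in R[X]$ be the minimal polynomial of an integral generator of the Galois closure of $K/F$. By Euclid's argument, infinitely many primes of $R$ divide some value of $f$. Any of these that does not divide the discriminant splits completely in the Galois closure. We obtain a discrete valuation $v$ of $k$ that splits completely in $K$ and has finitely generated residue field.

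That residue field has a separable quadratic extension. Lifting its equation, we get a separable quadratic extension $k'/k$ in which $v$ is inert. Put $K'=Kk'$. Every norm from $K'$ is a norm from $k'$, and so has even valuation at $v$. Some norm from $K$ has valuation $1$. Hence $V(K')\neq V(K)$. ∎

The use of residue degrees to make norm groups shrink is as in Milne 2003, 1.15.

**Lemma 4.3.** *The hypotheses of (4.1) hold with $A=\mathbb Z/p\mathbb Z$ when $k$ is a local field of characteristic $p$.*

*Proof.* The map $x\mapsto x^p-x$ is bijective on the maximal ideal, and so its cokernel $V=H^1(k,A)$ on $k$ is countable.

An element $b\in k^\times$ defines an extension
$$0\to\mu_p\to A_b\to\mathbb Z/p\mathbb Z\to0$$
of commutative group schemes killed by $p$, whose fibre over $1$ is the torsor $X^p=b$. Up to sign, its connecting map on $H^1$ is $\chi\mapsto\chi\cup b$. By local class field theory, the pairing
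$$H^1(k,\mathbb Z/p\mathbb Z)\times k^\times/k^{\times p}\longrightarrow\operatorname{Br}(k)[p]\cong\mathbb Z/p\mathbb Z$$
is nondegenerate (Serre 1979, XIV).

Choose $b_1,b_2,\ldots$ linearly independent in the infinite group $k^\times/k^{\times p}$. Let $A_n$ be the fibre product of $A_{b_1},\ldots,A_{b_n}$ over $A$. Then $V_n$ is the annihilator of $b_1,\ldots,b_n$, which has codimension $n$ in $V$. ∎

*Proof of Theorem B.* Finite fields and local fields of characteristic zero are of type (F), and so they have property (N) by (2.2). For the other fields in the theorem, apply (4.1) together with (4.2) or (4.3). ∎
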